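\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{booktabs,tabularx,array}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Rs}{\mathcal R_{\mathrm{span}}}
\newcommand{\Rm}{\mathcal R_{\mathrm{mix}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp Minimax Rates for Softmax-Gated\\Mixtures of Linear Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how a softmax gate changes the minimax difficulty of learning a mixture of $k$ linear experts. The covariates are standard Gaussian in $\R^d$, the parameters are bounded, the experts share a noise variance, and no separation is assumed. The risk of finding a $2k$-dimensional subspace that contains the expert slopes has order $1\wedge(d/n)^{1/(2k)}$ for every sample size $n$ and every $d>2k$. For recovering the experts together with their routing probabilities in Wasserstein distance, the risk has this same order when $d\ge n^{1-c_k}$, which includes the proportional regime. In fixed dimension it has order $n^{-1/(4k-2)}$ for known variance and $n^{-1/(4k)}$ for unknown variance. None of these rates carries a logarithm. With constant gates the high-dimensional exponent is $1/4$ for every $k$, so gating is strictly costlier from three experts on. The lower bound adapts the quadrature and covariance-compensation construction of Bui (2026): a common slope cancels the dependence created by the gate. The upper bound rests on a new inequality showing that a response within $\delta$ of being independent of a covariate direction forces all slopes in that direction to be $O(\delta^{1/k})$. For the Wasserstein loss at intermediate dimensions our bounds do not match.
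\end{abstract}

\section{Introduction}\label{sec:introduction}

A gate can conceal what the experts of a mixture compute. Every expert may respond to a covariate direction while the gate shifts weight among them so as to leave the response almost unchanged. We find the exact statistical price of this effect for the softmax-gated mixture of linear experts of \citet{jacobs1991} and \citet{jordan1994}. With $k\ge2$ experts, $n$ observations and Gaussian covariates in $\R^d$, the minimax risks have the orders
\[
\begin{aligned}
1\wedge(d/n)^{1/(2k)}&\quad\text{for the span of the slopes, for all $n$ and $d>2k$},\\
1\wedge(d/n)^{1/(2k)}&\quad\text{for experts and routing, when }d\ge n^{1-c_k},\\
n^{-1/(4k-2)}\ \text{ or }\ n^{-1/(4k)}&\quad\text{for experts and routing, when $d$ is fixed}.
\end{aligned}
\]
The two rates in the last line correspond to known and unknown noise variance. Experts may coincide or approach one another arbitrarily.

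Earlier rates for this model are pointwise or local. \citet{nguyen2023} describe parameter estimation under softmax gating as a long-standing open problem, and they obtain rates for maximum likelihood at a fixed true parameter in a fixed dimension. Their exponents are defined by a polynomial system of the type introduced by \citet{ho2016}, whose order was recently determined by \citet{zhang2026}. To our knowledge, neither the minimax rate over the whole class nor its dependence on $d$ was known.

Two experts already show the mechanism. Let $s=u^Tx$ for an unknown unit vector $u$. Give the experts the regression functions $\pm t-t^2s$ and gate weights proportional to $e^{\pm ts}$. The conditional mean is $t\tanh(ts)-t^2s$, which has order $t^4$ although both slopes have size $t^2$. With $k$ experts placed at Gauss--Hermite nodes, the data are within Kullback--Leibler divergence $O(t^{4k})$ of a single law under which the response is independent of the covariates. The direction $u$ cannot be located until $nt^{4k}$ reaches $d$. The slope error $t^2$ is therefore at least of order $(d/n)^{1/(2k)}$.

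For the upper bound we first fit the model to directional Fourier moments, with error $\delta\asymp\sqrt{d/n}$. Applying scalar moment comparison at each covariate value gives only $\delta^{1/(2k-1)}$ or $\delta^{1/(2k)}$. We gain by looking at the directions that the fit ignores. In those directions the true response is within $\delta$ of being independent of the covariate, and we prove that this bounds the slopes, and the effect of the gate, by $\delta^{1/k}$. A second fit on the remaining subspace, whose dimension is at most $2k$, finishes the estimate.

The new contributions are the exponent $1/(2k)$ and the near-independence inequality behind it (Theorem~\ref{thm:independence}). The lower-bound method is taken from \citet{bui2026}, who hid a compensated quadrature law in an unknown direction to find the minimax rate for Gaussian mixtures with an unknown common covariance. The fixed-dimensional exponents are the scalar ones of \citet{heinrich2018} and \citet{wu2020}; we show that gating does not worsen them.

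Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} states the results. Section~\ref{sec:inverse} contains the stability inequalities, Section~\ref{sec:upper} the estimator, and Section~\ref{sec:lower} the lower bounds. The appendices prove the technical statements.

\section{Related Work and Comparison}\label{sec:related}

\paragraph{Mixtures of experts.}
\citet{jiang1999} studied identifiability, and \citet{ho2022} obtained convergence rates for gates that do not depend on the covariates. For softmax gates, \citet{nguyen2023} identified a differential identity linking gate slopes and expert intercepts to expert slopes. When $m\ge2$ fitted experts converge to one true expert, their rates for slopes and intercepts are $n^{-1/\bar r(m)}$ and $n^{-1/(2\bar r(m))}$ up to logarithms. They computed $\bar r(m)=2m$ for $m=2,3$. \citet{zhang2026} solve the Ho--Nguyen conjecture by Gauss--Hermite quadrature, with applications to mixtures of experts and minimax statements near a fixed center. We therefore claim no novelty for the scalar cancellation used in our lower bound. These works allow expert-specific variances, which we do not. Their results do not give Theorem~\ref{thm:independence}, where the limiting law is not fixed and the experts may collide at several scales at once.

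\paragraph{Mixed regression and Gaussian designs.}
For two components with constant weights, \citet{chen2014} and \citet{kwon2021} obtain the weak-signal rate $(d/n)^{1/4}$ up to logarithms. Proposition~\ref{prop:constant} extends that exponent to every $k$ in high dimension. \citet{makkuva2019} give efficient algorithms for softmax gates under Gaussian covariates, assuming that the gating vectors are orthogonal to the expert slopes. In our hard family the two are parallel. Table~\ref{tab:comparison} collects the rates.

\begin{table}[t]
\centering\small
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.30\textwidth}>{\raggedright\arraybackslash}p{0.29\textwidth}>{\raggedright\arraybackslash}X@{}}
\toprule
Model and target & Rate & Source and scope\\
\midrule
Constant gate, $k=2$, slopes & $(d/n)^{1/4}$ & \citet{chen2014,kwon2021}; up to logarithms\\[3pt]
Softmax gate, slopes & $n^{-1/\bar r(m)}$ & \citet{nguyen2023}; fixed truth and $d$, up to logarithms\\[3pt]
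Softmax gate, span of slopes & $\asymp1\wedge(d/n)^{1/(2k)}$ & Theorem~\ref{thm:minimax}; all $n$, $d>2k$\\[3pt]
Softmax gate, experts and routing & $\asymp1\wedge(d/n)^{1/(2k)}$ & Corollary~\ref{cor:regimes}; $d\ge n^{1-c_k}$\\[3pt]
Softmax gate, experts and routing & $\asymp n^{-1/(4k-2)}$ or $n^{-1/(4k)}$ & Corollary~\ref{cor:regimes}; fixed $d$\\
\bottomrule
\end{tabularx}
\caption{Rates for mixtures of linear experts. The last three rows are minimax over the whole class. The losses in the first two rows are those of the cited papers.}
\label{tab:comparison}
\end{table}

\paragraph{Hidden directions and finite mixtures.}
Gaussian quadrature with a compensated variance appears in the statistical query bounds of \citet{diakonikolas2017} and in the scalar lower bound of \citet{wu2020}. \citet{bui2026} turned it into a sharp dimension-dependent minimax bound and matched it by a joint fit to directional moments. We follow both halves of that approach, but here the hidden direction lies among the covariates and a slope does the compensating. Estimating a subspace and then refitting inside it is the strategy of \citet{doss2023}, who also supply the finite-support projection argument adapted in Lemma~\ref{lem:lifting}. Our induction over colliding clusters is in the spirit of \citet{heinrich2018}.

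\section{Model and Sharp Minimax Rates}\label{sec:model}

Fix $k\ge2$, bounds $0<v_0\le v_1<\infty$, and $R\ge R_0(k)$. The constant $R_0(k)$ only ensures that the fixed weight vectors used in Section~\ref{sec:lower} are admissible. The parameter set $\Theta_d$ consists of all
\[
\theta=\bigl((a_i,c_i,\beta_i,b_i)_{i\le k},\sigma^2\bigr),\qquad
\|a_i\|,\ |c_i|,\ \|\beta_i\|,\ |b_i|\le R,\quad v_0\le\sigma^2\le v_1,
\]
with $a_i,\beta_i\in\R^d$. Repeating an expert gives models with fewer than $k$ distinct experts. We observe $n$ independent copies of $(X,Y)$, where $X\sim N(0,I_d)$ and
\begin{equation}\label{eq:model}
Y\mid X=x\ \sim\ \sum_{i=1}^k\pi_i(x)\,N(\beta_i^Tx+b_i,\sigma^2),\qquad
\pi_i(x)=\frac{e^{a_i^Tx+c_i}}{\Omega_\theta(x)},\quad
\Omega_\theta(x)=\sum_{j=1}^ke^{a_j^Tx+c_j}.
\end{equation}
Set $q=2k-1$ if the variance is known ($v_0=v_1$), and $q=2k$ otherwise. Constants $c,C$ depend only on $k,R,v_0,v_1$ unless we say otherwise, and may change from line to line.

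A gate that chooses between identical experts cannot be identified. We therefore measure recovery through the law of the expert to which an input is routed:
\[
\Gamma_x^\theta=\sum_{i=1}^k\pi_i(x)\,\delta_{(\beta_i,b_i)},\qquad
L(\widehat\Gamma,\theta)=\int W_1(\widehat\Gamma_x,\Gamma_x^\theta)\,N(0,I_d)(dx).
\]
Here $W_1$ uses Euclidean cost on $\R^{d+1}$, and $L(\theta',\theta)$ means $L(\Gamma^{\theta'},\theta)$. For constant gates this is the usual Wasserstein distance between mixing measures. The two minimax risks are
\[
\Rs(n,d)=\inf_{\widehat V}\sup_{\theta\in\Theta_d}\E_\theta\max_i\dist(\beta_i,\widehat V),\qquad
\Rm(n,d)=\inf_{\widehat\Gamma}\sup_{\theta\in\Theta_d}\E_\theta L(\widehat\Gamma,\theta).
\]
The first infimum is over estimated linear subspaces of dimension at most $2k$, the number of vectors in the model. The second is over arbitrary estimated probability kernels. Put $J=2^{k+1}-2$.

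\begin{theorem}[Minimax rates]\label{thm:minimax}
For every $n\ge1$ and $d>2k$,
\begin{equation}\label{eq:span}
c\min\{1,(d/n)^{1/(2k)}\}\le\Rs(n,d)\le C\min\{1,(d/n)^{1/(2k)}\}.
\end{equation}
For every $n,d\ge1$,
\begin{align}
\Rm(n,d)&\ge c\min\{1,\ (d/n)^{1/(2k)}+n^{-1/(2q)}\},\label{eq:lower}\\
\Rm(n,d)&\le C\min\{1,\ (d/n)^{1/(2q)},\ (d/n)^{1/(2k)}+n^{-1/(4J)}\}.\label{eq:upper}
\end{align}
The bound \eqref{eq:upper} is attained by one measurable estimator with values in $\Theta_d$.
\end{theorem}

\begin{corollary}[Sharp regimes]\label{cor:regimes}
For fixed $d$, $\Rm(n,d)\asymp n^{-1/(2q)}$, with constants that may depend on $d$. Uniformly over $d\ge n^{1-k/(2J)}$, $\Rm(n,d)\asymp1\wedge(d/n)^{1/(2k)}$.
\end{corollary}

The corollary follows by comparing the terms of \eqref{eq:lower} and \eqref{eq:upper}. Equivalently, for small $\epsilon$, the number of observations needed for risk $\epsilon$ is at least $cd\epsilon^{-2k}$ and at most $C(d\epsilon^{-2k}+\epsilon^{-4J})$.

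\begin{proposition}[Constant gates]\label{prop:constant}
On the subclass $a_1=\dots=a_k=0$, Theorem~\ref{thm:minimax} holds with $(d/n)^{1/4}$ in place of $(d/n)^{1/(2k)}$.
\end{proposition}

\paragraph{The price of gating.}
Take four experts, a known variance, and $n=\alpha d$ with $\alpha\ge1$. As $d\to\infty$, the risk $\Rm$ has order $\alpha^{-1/4}$ for constant gates and $\alpha^{-1/8}$ for softmax gates. Allowing the gate thus squares the number of observations needed per dimension. Scalar moment comparison alone would guarantee only $\alpha^{-1/14}$.

\section{Conditional Moments and Inverse Stability}\label{sec:inverse}

Write $m_l^\theta(x)=\E_\theta[Y^l\mid X=x]$ and $T_l^\theta(\xi)=\E_\theta[Y^le^{\mathrm i\xi^TX}]$. For a subspace $V$ with orthogonal projection $\Pi_V$, define
\begin{equation}\label{eq:discrepancy}
\Delta_V(\theta,\theta')=\max_{1\le l\le J}\ \sup_{\xi\in V}\frac{|T_l^\theta(\xi)-T_l^{\theta'}(\xi)|}{(1+\|\xi\|)^2},
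\qquad \Delta=\Delta_{\R^d}.
\end{equation}
Note that $J\ge2k$. The law of the noiseless response at $x$, and a local version of the loss, are
\[
\mu_x^\theta=\sum_i\pi_i(x)\,\delta_{\beta_i^Tx+b_i},\qquad
L_0(\theta,\theta')=\sup_{\|x\|\le1}W_1(\mu_x^\theta,\mu_x^{\theta'}).
\]
Let $\theta_V$ be $\theta$ with every $a_i$ and $\beta_i$ projected onto $V$, so that $\mu_x^{\theta_V}=\mu^\theta_{\Pi_Vx}$.

\begin{theorem}[Uniform inverse stability]\label{thm:inverse}
For all $d$ and all $\theta,\theta'\in\Theta_d$,
\begin{equation}\label{eq:inverse-all}
L(\theta,\theta')\le C\Delta(\theta,\theta')^{1/q}.
\end{equation}
If a subspace $V$ contains all the vectors $a_i',\beta_i'$ of $\theta'$, then
\begin{equation}\label{eq:inverse-off}
\max_i\dist(\beta_i,V)+L_0(\theta,\theta_V)\le C\Delta(\theta,\theta')^{1/k}.
\end{equation}
\end{theorem}

The improved exponent in \eqref{eq:inverse-off} comes from a statement about one scalar covariate. A \emph{configuration of size $m$} is a list of real numbers $(w_i,a_i,b_i,\beta_i)_{i\le m}$ with $w_i>0$ and $\sum_iw_i=1$. Attach to it
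\begin{equation}\label{eq:Phi}
\Phi(s,\lambda)=\sum_{i=1}^mw_ie^{a_is+b_i\lambda+\beta_is\lambda},\qquad
D(s,\lambda)=\Phi(s,\lambda)-\Phi(s,0)\Phi(0,\lambda).
\end{equation}
The ratio $\Phi(s,\lambda)/\Phi(s,0)$ is the moment generating function of the noiseless response at covariate value $s$. Thus $D$ vanishes exactly when that response does not depend on $s$. The sizes of the slopes and of the gate's effect are
\[
\gamma=\max_i|\beta_i|,\qquad
\omega=\sup_{\psi\ 1\text{-Lipschitz}}|\Cov_w(a,\psi(b))|,
\]
where the covariance refers to an index drawn from $w$. For a smooth function $F$, let $|F|_r$ be the largest absolute value at the origin of a partial derivative of order at most $r$.

\begin{theorem}[Near-independence inequality]\label{thm:independence}
For all $m\ge1$, $r\ge2m$, $w_0>0$ and $B<\infty$, there is $C=C(m,r,w_0,B)$ such that every configuration of size $m$ with $w_i\ge w_0$ and $|a_i|,|b_i|,|\beta_i|\le B$ satisfies
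\begin{equation}\label{eq:independence}
|D|_r+\gamma^m+\omega^m\le C\,|D|_{2m}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:independence}; the term $|D|_r$ is what lets its induction close. Neither the order $2m$ nor the power $m$ can be lowered. Indeed, let $(w_i,z_i)$ be the $m$-point Gauss--Hermite rule, and take $a_i=b_i=tz_i$ and $\beta_i=-t^2$. Both terms of $D$ then agree with $e^{t^2(s^2+\lambda^2)/2}$ through total degree $2m-1$. Hence $|D|_{2m-1}=0$ and $|D|_{2m}=O(t^{2m})$, while $\gamma=t^2$.

We also use the following known comparisons.

\begin{lemma}[\citealp{wu2020}, Propositions 1--3]\label{lem:scalar}
Let $\nu,\nu'$ be probability laws on $[-B,B]$, where $\nu$ has at most $m$ atoms. The following hold with constants depending only on $m$ and $B$.
\begin{enumerate}
\item[(i)] If their first $2m$ moments differ by at most $\delta$, then $W_1(\nu,\nu')\le C\delta^{1/(2m)}$.
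\item[(ii)] If $\nu'$ also has at most $m$ atoms and their first $2m-1$ moments differ by at most $\delta$, then $W_1(\nu,\nu')\le C\delta^{1/(2m-1)}$.
\item[(iii)] If $\nu'$ also has at most $m$ atoms, $v,v'\in[0,B]$, and the first $2m$ moments of $\nu*N(0,v)$ and $\nu'*N(0,v')$ differ by at most $\delta$, then $W_1(\nu,\nu')\le C\delta^{1/(2m)}$.
\end{enumerate}
\end{lemma}

By \emph{deconvolving} a variance $v\le v_1$ we mean the following fact: the first $l$ moments of $\nu$ are linear combinations of the moments of $\nu*N(0,v)$ of orders $0,\dots,l$, with bounded coefficients that depend only on $v$ and $l$.

The next two lemmas are proved in Appendix~\ref{app:exponential}. For a pair $\theta,\theta'$, let $U$ be a nonzero subspace of dimension at most $4k$ containing all $a_i,\beta_i,a_i',\beta_i'$.

\begin{lemma}[Conditional moments]\label{lem:conditional}
For $l\le J$, $0\le j\le2k$, $\|x\|\le1$ and every unit vector $u$,
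\[
|\partial_u^j(m_l^\theta-m_l^{\theta'})(x)|\le C\Delta(\theta,\theta').
\]
\end{lemma}

\begin{lemma}[From responses to experts]\label{lem:lifting}
For every $x\in\R^d$,
\[
W_1(\Gamma_x^\theta,\Gamma_x^{\theta'})+W_1(\mu_x^\theta,\mu_x^{\theta'})
\le Ce^{C\|\Pi_Ux\|}L_0(\theta,\theta').
\]
In particular, $L(\theta,\theta')\le CL_0(\theta,\theta')$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:inverse}}
\begin{proof}
Write $\Delta=\Delta(\theta,\theta')$. For $\|x\|\le1$, the laws $\mu_x^\theta$ and $\mu_x^{\theta'}$ have at most $k$ atoms in $[-2R,2R]$. By Lemma~\ref{lem:conditional}, their Gaussian convolutions have moments within $C\Delta$ through order $2k$. If the variance is known, deconvolve it and apply Lemma~\ref{lem:scalar}(ii). Otherwise apply part (iii). This gives $L_0\le C\Delta^{1/q}$, and Lemma~\ref{lem:lifting} yields \eqref{eq:inverse-all}.

For \eqref{eq:inverse-off}, fix $\|x\|\le1$ and a unit vector $u\perp V$. The functions $m_l^{\theta'}$ are constant along $u$. Let $M_l(x)$ be the $l$th moment of $\mu_x^\theta$. Lemma~\ref{lem:conditional} and deconvolution of the variance of $\theta$ give
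\begin{equation}\label{eq:flat}
|\partial_u^jM_l(x)|\le C\Delta\qquad(1\le j,l\le2k).
\end{equation}
Consider the configuration $\bigl(\pi_i(x),\,a_i^Tu,\,\beta_i^Tx+b_i,\,\beta_i^Tu\bigr)_{i\le k}$. Its weights are at least $e^{-4R}/k$ and its other entries are at most $2R$ in absolute value. It satisfies
\[
\partial_\lambda^lD(s,0)=\Phi(s,0)\bigl[M_l(x+su)-M_l(x)\bigr].
\]
So $|D|_{2k}\le C\Delta$ by \eqref{eq:flat}, and Theorem~\ref{thm:independence} gives $\gamma+\omega\le C\Delta^{1/k}$. The bound on $\gamma$, over all unit $u\perp V$, controls $\dist(\beta_i,V)$.

For a smooth $1$-Lipschitz $\psi$, differentiating the softmax weights and the atoms gives
\[
\Bigl|\partial_u\int\psi\,d\mu_x^\theta\Bigr|\le\omega+\gamma\le C\Delta^{1/k}.
\]
The segment from $\Pi_Vx$ to $x$ is orthogonal to $V$ and stays in the unit ball. Integrating along it and using Kantorovich duality bounds $L_0(\theta,\theta_V)$.
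\end{proof}

\section{A Two-Stage Estimator without Logarithmic Loss}\label{sec:upper}

Both losses are bounded on $\Theta_d$, so we may assume $n\ge2$. Split the data into two samples of size $\lfloor n/2\rfloor$. Let $\widehat T_l^{(1)}$ and $\widehat T_l^{(2)}$ be the corresponding sample means of $Y^le^{\mathrm i\xi^TX}$. Define $\widehat\Delta_V^{(j)}(\vartheta)$ by \eqref{eq:discrepancy}, comparing $T^\vartheta$ with $\widehat T^{(j)}$.

\begin{lemma}[Uniform sampling error]\label{lem:sampling}
For every fixed subspace $V$ and $j=1,2$,
\[
\E_\theta\widehat\Delta_V^{(j)}(\theta)\le C\sqrt{(1+\dim V)/n}.
\]
\end{lemma}

The estimator has two steps.
\begin{enumerate}
\item Let $\widehat\theta$ minimize $\widehat\Delta^{(1)}_{\R^d}$ over $\Theta_d$, and let $\widehat V$ be the span of its vectors $\widehat a_i,\widehat\beta_i$.
\item Let $\widetilde\theta$ minimize $d^{-1/2}\widehat\Delta^{(1)}_{\R^d}+\widehat\Delta^{(2)}_{\widehat V}$ over $\Theta_d$.
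\end{enumerate}
Both objectives are continuous in the parameter. As in \citet{bui2026}, to minimize means to take the first element of a fixed dense sequence whose objective is within $1/n$ of the infimum. This makes $\widehat\theta$, $\widehat V$ and $\widetilde\theta$ countably valued and measurable.

Let $\theta$ be the true parameter and put
\[
\zeta=d^{-1/2}\widehat\Delta^{(1)}_{\R^d}(\theta)+\widehat\Delta^{(2)}_{\widehat V}(\theta)+1/n.
\]
The subspace $\widehat V$ is independent of the second sample and has dimension at most $2k$. Lemma~\ref{lem:sampling} and the triangle inequality therefore give
\begin{equation}\label{eq:fit}
\E\zeta\le Cn^{-1/2},\qquad
\max\{\Delta(\widehat\theta,\theta),\Delta(\widetilde\theta,\theta)\}\le2\sqrt d\,\zeta,\qquad
\Delta_{\widehat V}(\widetilde\theta,\theta)\le2\zeta.
\end{equation}

After the covariates are projected onto $\widehat V$, the noiseless response no longer has $k$ atoms: the omitted part of each slope spreads an atom slightly. The next lemma shows that this spreading is not amplified when moments are inverted. It and Lemma~\ref{lem:sampling} are proved in Appendix~\ref{app:estimator}.

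\begin{lemma}[Nearly finite support]\label{lem:spread}
Let $S\subset[-B,B]$ have at most $k$ points, let $B\ge1$, and let $0<\rho\le B$. Suppose that $\E\dist(Z,S)^J\le\rho^J$ and that the first $J$ moments of $Z$ and $Z'$ differ by at most $\rho^J$. Then $W_1(\law(Z),\law(Z'))\le C\rho$, where $C$ depends only on $k$ and $B$.
\end{lemma}

\begin{proposition}[Error of the second fit]\label{prop:second}
For every sample,
\[
L(\widetilde\theta,\theta)\le C\bigl[(\sqrt d\,\zeta)^{1/k}+\zeta^{1/(2J)}\bigr].
\]
\end{proposition}

\begin{proof}
Write $V=\widehat V$ and let $\rho$ be the expression in brackets. We may assume $\rho\le1$. By \eqref{eq:fit}, both $\theta$ and $\widetilde\theta$ are within $\Delta$-distance $4\sqrt d\,\zeta$ of $\widehat\theta$. Hence \eqref{eq:inverse-off} gives
\begin{equation}\label{eq:both}
\max_i\dist(\beta_i,V)+L_0(\theta,\theta_V)\le C\rho,
\end{equation}
and the same for $\widetilde\theta$. By Lemma~\ref{lem:lifting}, it remains to show that $W_1(\mu_x^\theta,\mu_x^{\widetilde\theta})\le C\rho$ for $x\in V$ with $\|x\|\le1$.

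Let $X^\perp$ be standard Gaussian on $V^\perp$. Draw $Z$ from $\mu^\theta_{x+X^\perp}$, and draw $\widetilde Z$ likewise under $\widetilde\theta$. Under $\theta$, the law of $Y$ given $\Pi_VX=x$ is $\law(Z)*N(0,\sigma^2)$. With $S=\{\beta_i^Tx+b_i\}_{i\le k}$, we have $\dist(Z,S)\le\max_i|\beta_i^TX^\perp|$. Using \eqref{eq:both}, and averaging Lemma~\ref{lem:lifting} for the pair $\theta,\theta_V$ over $X^\perp$, we get
\begin{equation}\label{eq:spread}
\E\dist(Z,S)^J\le(C\rho)^J,\qquad W_1(\law(Z),\mu_x^\theta)\le C\rho.
\end{equation}
The same bounds hold for $\widetilde Z$.

Next we compare moments. For $y\in V$, let $\phi_V$ be the standard Gaussian density on $V$ and set
\[
g_l(y)=\phi_V(y)\,\E\bigl[(m_l^\theta-m_l^{\widetilde\theta})(y+X^\perp)\bigr].
\]
Its Fourier transform is $T_l^\theta-T_l^{\widetilde\theta}$ restricted to $V$, which is at most $2\zeta(1+\|\xi\|)^2$ in modulus. Softmax weights have bounded derivatives of every order, so every Schwartz seminorm of $g_l$ is bounded by a constant. The transform is therefore also at most $C(1+\|\xi\|)^{-4k-4}$. The geometric mean of these two bounds is integrable on $V$, and Fourier inversion gives $|g_l|\le C\sqrt\zeta\le C\rho^J$. Thus the first $J$ moments of $\law(Z)*N(0,\sigma^2)$ and $\law(\widetilde Z)*N(0,\widetilde\sigma^2)$ differ by at most $C\rho^J$.

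By symmetry assume $h=\widetilde\sigma^2-\sigma^2\ge0$. Put $Z'=\widetilde Z+\sqrt h\,G$, with $G$ an independent standard normal. Deconvolving $\sigma^2$ and applying Lemma~\ref{lem:spread}, with a constant multiple of $\rho$, gives $W_1(\law(Z),\law(Z'))\le C\rho$. Hence $\E\dist(Z',S)\le C\rho$. If $h>0$, the density of $Z'$ is at most $(2\pi h)^{-1/2}$, so $\E\dist(Z',S)\ge c\sqrt h$. Therefore $\sqrt h\le C\rho$ and $W_1(\law(Z),\law(\widetilde Z))\le C\rho$. Together with \eqref{eq:spread}, this finishes the proof.
\end{proof}

\paragraph{Proof of the upper bounds.}
Theorem~\ref{thm:inverse} and \eqref{eq:fit} give
\[
\max_i\dist(\beta_i,\widehat V)\le C(\sqrt d\,\zeta)^{1/k},\qquad
L(\widetilde\theta,\theta)\le C(\sqrt d\,\zeta)^{1/q}.
\]
Take expectations here and in Proposition~\ref{prop:second}. Jensen's inequality and the boundedness of both losses yield \eqref{eq:upper} and the upper bound in \eqref{eq:span}.

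\section{Slope Compensation and Matching Lower Bounds}\label{sec:lower}

Let $A$ have the $k$-point Gauss--Hermite law, with nodes $z_i$ and weights $w_i>0$. It shares its first $2k-1$ moments with a standard normal $G$. We use the information bound of \citet{wu2020} and \citet{bui2026}: for independent $A$ and $G$,
\begin{equation}\label{eq:quadrature}
\KL\bigl(\law(\varrho A+G)\,\big\|\,N(0,1+\varrho^2)\bigr)\le C_k\varrho^{4k}\qquad(0\le\varrho\le1/2).
\end{equation}
To recall why, put $s=\varrho/\sqrt{1+\varrho^2}$ and let $H_j$ be the monic Hermite polynomials. The chi-square divergence equals $\sum_{j\ge2k}s^{2j}(\E H_j(A))^2/j!$, and Cram\'er's inequality gives $|H_j(z)|\le2\sqrt{j!}\,e^{z^2/4}$.

\subsection{A Compensated Family of Experts}

Fix $\sigma^2=v_0$. For a unit vector $u$ and $t>0$, put $\tau=t^2/(1+t^2)$ and define $\theta_{u,t}$ by
\begin{equation}\label{eq:family}
a_i=tz_iu,\qquad c_i=\log w_i-t^2z_i^2/2,\qquad \beta_i=-\tau u,\qquad b_i=tz_i.
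\end{equation}

\begin{proposition}[Information in the family]\label{prop:family}
There is $t_0>0$ such that, for all $d$, $u$ and $t\le t_0$, the parameter $\theta_{u,t}$ lies in $\Theta_d$ and the law $P_{u,t}$ of $(X,Y)$ satisfies
\[
\KL(P_{u,t}\|Q_t)\le Ct^{4k},\qquad Q_t=N(0,I_d)\otimes N(0,\sigma^2+\tau).
\]
\end{proposition}

\begin{proof}
Admissibility is clear for small $t$. Let $P'$ be the law of
\[
(S',Y')=(tA+G_1,\ tA+\sigma G_2),
\]
where $G_1,G_2$ are standard normal and all three variables are independent. Let $Q'$ be the same law with $A$ replaced by a standard normal. Dividing the second coordinate by $\sigma$ and rotating reduces this pair to \eqref{eq:quadrature} with $\varrho=t\sqrt{1+\sigma^{-2}}$. Hence $\KL(P'\|Q')\le Ct^{4k}$.

By Bayes' rule, the gate in \eqref{eq:family} at $u^Tx=s$ is the posterior law of $A$ given $S'=s$. The conditional laws of $Y'$ are therefore
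\[
P'_s=\sum_i\pi_i(su)\,N(tz_i,\sigma^2),\qquad Q'_s=N(\tau s,\sigma^2+\tau).
\]
Translating both by $-\tau s$ gives the conditional laws of $Y$ under $P_{u,t}$ and $Q_t$. With $\phi$ the standard normal density, it follows that
\[
\KL(P_{u,t}\|Q_t)=\int\KL(P'_s\|Q'_s)\,\phi(s)\,ds.
\]
Under $P'$, the density of $S'$ is $\phi(s)\E e^{tAs-t^2A^2/2}\ge e^{-t^2/2}\phi(s)$ by Jensen's inequality. The chain rule now bounds the integral by $e^{t^2/2}\KL(P'\|Q')$.
\end{proof}

\subsection{Testing the Hidden Direction}\label{sec:testing}

Let $d>2k$ and draw $u$ uniformly from the sphere. For a fixed subspace $V$ of dimension $2k$, the variable $\dist(u,V)^2$ has the Beta$(p,k)$ law, where $p=(d-2k)/2\ge d/(4k+2)$. Hence
\[
\Pr\{\dist(u,V)\le\epsilon\}\le\epsilon^{2p}\prod_{j=1}^{k-1}(1+p/j)\le(\epsilon^2e^k)^p\le e^{-4d}
\]
for a small $\epsilon=\epsilon(k)$. The same bound then holds for subspaces of smaller dimension.

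Take $t=t_1\min\{1,(d/n)^{1/(4k)}\}$, with $t_1\le t_0$ so small that $n\KL(P_{u,t}\|Q_t)\le d$. Compare the joint law of $u$ and the data with the law under which the data come from $Q_t^{\otimes n}$ independently of $u$. Their divergence is at most $d$. For any estimator $\widehat V$, data processing for the event $\{\dist(u,\widehat V)\le\epsilon\}$ gives Fano's bound
\begin{equation}\label{eq:fano}
\Pr\{\dist(u,\widehat V)\le\epsilon\}\le\frac{d+\log2}{4d}\le\frac12.
\end{equation}
All slopes equal $-\tau u$, so $\Rs\ge\epsilon\tau/2$. This proves the lower bound in \eqref{eq:span}.

Now let $\widehat\Gamma$ be any estimator, and let $\widehat\nu$ be the law of the slope under $\widehat\Gamma_X$, averaged over an independent $X$. The true slope law is $\nu_u=\delta_{-\tau u}$, and $W_1(\widehat\nu,\nu_u)\le L(\widehat\Gamma,\theta_{u,t})$. Choose a unit vector $\widehat u$ measurably to minimize $W_1(\widehat\nu,\nu_{\widehat u})$. Then
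\begin{equation}\label{eq:decode}
\tau\dist(u,\R\widehat u)\le W_1(\nu_u,\nu_{\widehat u})\le2L(\widehat\Gamma,\theta_{u,t}).
\end{equation}
By \eqref{eq:fano}, $\Rm\ge c\min\{1,(d/n)^{1/(2k)}\}$ whenever $d>2k$.

\subsection{The Dimension-Free Term}

Set all $a_i$ and $\beta_i$ to zero. The model becomes a scalar Gaussian mixture, and we use the standard two-point pairs.

If $v_0<v_1$, compare the intercept law $\law(tA)$ at variance $v_0$ with $k$ identical experts at zero and variance $v_0+t^2$. By \eqref{eq:quadrature}, their divergence is $O(t^{4k})$.

If $v_0=v_1$, condition a Binomial$(2k-1,1/2)$ variable to be even or to be odd. The two resulting laws have $k$ atoms each, disjoint supports, and equal moments through order $2k-2$. Center them and scale them by $t$. After rescaling the noise to unit variance, each mixture density is at least $e^{-Ct^2}\phi$. Expanding their difference in Hermite polynomials bounds the chi-square divergence by $C\sum_{j\ge2k-1}(Ct)^{2j}/j!=O(t^{4k-2})$.

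In both cases the divergence is $O(t^{2q})$ and the $L$-distance is at least $ct$. Le Cam's two-point bound with $t=cn^{-1/(2q)}$ gives $\Rm\ge cn^{-1/(2q)}$. When $d\le2k$, this also dominates a constant multiple of $(d/n)^{1/(2k)}$. This proves \eqref{eq:lower} and completes the proof of Theorem~\ref{thm:minimax}.

\subsection{Proof of Proposition~\ref{prop:constant}}
\begin{proof}
Restrict both fits to the subclass. In the proof of \eqref{eq:inverse-off} we now have $\omega=0$ and $\partial_u^2M_2=2\sum_i\pi_i(\beta_i^Tu)^2$. So \eqref{eq:flat} gives $\gamma\le C\Delta^{1/2}$, and Section~\ref{sec:upper} goes through with $1/2$ in place of $1/k$.

For the lower bound take zero intercepts and the slope law $\nu_u=\frac12(\delta_{tu}+\delta_{-tu})$, repeating one expert if $k>2$. The divergence of $\frac12N(y,1)+\frac12N(-y,1)$ from $N(0,1)$ is at most $\log\cosh(y^2)\le y^4/2$. The joint law is therefore within divergence $Ct^4$ of $N(0,I_d)\otimes N(0,\sigma^2)$. Repeat Section~\ref{sec:testing} with $t=t_1\min\{1,(d/n)^{1/4}\}$, using $t$ in place of $\tau$ in \eqref{eq:decode}. The two-point pairs already have constant gates.
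\end{proof}

\section{Discussion}\label{sec:discussion}

In a mixture of experts, the gate plays the part that an unknown noise covariance plays in a Gaussian mixture. It offsets the low-order trace of a direction, so that the direction first shows at order $2k$. Theorem~\ref{thm:independence} says that no arrangement of $k$ experts can do better than Gaussian quadrature, however their parameters cluster. This is why the lower and upper exponents agree.

\paragraph{Scope and limitations.}
For $\Rm$ we have not determined the rate when $d\to\infty$ with $d$ well below $n^{1-k/(2J)}$. The loss occurs in Lemma~\ref{lem:spread}, which treats the spreading of atoms as arbitrary and needs $J$ moments. We do not know whether \eqref{eq:lower} is sharp in that range. The result for $\Rs$ has no such gap. The number of experts is fixed, the covariate law is standard Gaussian, and the noise variance is shared. The gate parameters are bounded, which excludes hard routing and vanishing gate weights. The constant in Theorem~\ref{thm:independence} comes from compactness and is not explicit. We make no claim about the running time of the estimator.

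\appendix

\section{The Near-Independence Inequality}\label{app:independence}

In this appendix constants depend only on $m,r,w_0,B$. Write $f(s)=\Phi(s,0)$ and $g(\lambda)=\Phi(0,\lambda)$. These are the moment generating functions of $a$ and $b$ under $w$. The \emph{scale} of a configuration is $\max_i\max\{|a_i|,|b_i|,|\beta_i|^{1/2}\}$. We use two symmetries.
\begin{itemize}
\item Subtracting constants $a_*$ from all $a_i$ and $b_*$ from all $b_i$ multiplies $D$ by $e^{-a_*s-b_*\lambda}$ and leaves $\gamma,\omega$ unchanged.
\item The dilation $(a,b,\beta)\mapsto(a/\epsilon,b/\epsilon,\beta/\epsilon^2)$ multiplies each derivative of $D$ of order $j$ at the origin by $\epsilon^{-j}$. It multiplies $\gamma$ and $\omega$ by $\epsilon^{-2}$.
\end{itemize}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{lem:collapse}
Let $\nu_1,\nu_2$ be probability laws on $[-\epsilon,\epsilon]$, $0<\epsilon\le1$, with at most $m_1\le m_2$ atoms respectively. Put $p=\min\{2m_1,2m_2-1\}$. If their first $p$ moments differ by at most $\eta$, then for $j>p$ their $j$th moments differ by at most $C(j,m_2)\,\epsilon\eta$.
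\end{lemma}

\begin{proof}
Dilating by $1/\epsilon$ reduces the claim to $\epsilon=1$. If $m_1=m_2$, divide $x^j$ by a monic polynomial of degree $2m_1$ that has its roots in $[-1,1]$ and vanishes on both supports. The remainder has degree at most $p$ and bounded coefficients.

If $m_1<m_2$, let $P$ be monic of degree $m_1$, with roots in $[-1,1]$, and vanishing on the support of $\nu_1$. Write $x^j=P^2Q+P_0$ with $\deg P_0<2m_1$. Both $Q$ and $P_0$ have bounded coefficients. By positivity,
\[
\Bigl|\int P^2Q\,d(\nu_2-\nu_1)\Bigr|\le C\int P^2\,d\nu_2=C\int P^2\,d(\nu_2-\nu_1)\le C\eta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exact}
If a configuration of size $m$ has $|D|_{2m}=0$, then all $\beta_i$ vanish, and $a$ and $b$ are independent under $w$.
\end{lemma}

\begin{proof}
For a polynomial $Q$ that vanishes at every $a_i$,
\[
Q(\partial_s)D(0,\lambda)=\sum_iw_i\,Q(a_i+\beta_i\lambda)\,e^{b_i\lambda}.
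\]
The coefficient of $\lambda^l$ on the left is zero whenever $\deg Q+l\le2m$. Let $P$ be the monic polynomial with a simple root at each distinct value of $a_i$.

If $\deg P<m$, take $Q=P^2$ and $l=2$. This gives $\sum_iw_iP'(a_i)^2\beta_i^2=0$. If $\deg P=m$, take $Q(x)=P(x)^2/(x-a_i)$ and $l=1$. This gives $w_iP'(a_i)^2\beta_i=0$ for each $i$. In both cases every $\beta_i$ is zero.

The derivatives of $D$ are then the covariances $\Cov_w(a^j,b^l)$, which vanish for $j,l\le m-1$. Each of $a$ and $b$ takes at most $m$ values, so Lagrange interpolation gives independence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:independence}}

We use induction on $m$. For $m=1$ we have $D=e^{a_1s+b_1\lambda}(e^{\beta_1s\lambda}-1)$, so $\partial_s\partial_\lambda D(0,0)=\beta_1$, $|D|_r\le C|\beta_1|$ and $\omega=0$.

Let $m\ge2$, assume the theorem for smaller sizes, and put $N=|D|_r+\gamma^m+\omega^m$. If the theorem fails for $m$, there is a sequence of admissible configurations with $N>0$ and
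\begin{equation}\label{eq:failure}
|D|_{2m}/N\to0.
\end{equation}
We suppress the sequence index and pass to subsequences freely.

\paragraph{Step 1: a nondegenerate limit.}
Translate so that $a_1=b_1=0$. This changes $|D|_{2m}$ and $|D|_r$ by bounded factors. The scale $\epsilon$ is then bounded, and it is positive because $N>0$. If $\epsilon<1$, dilate the configuration to scale one. This multiplies $|D|_{2m}$ by at most $\epsilon^{-2m}$. By \eqref{eq:failure}, all but a vanishing fraction of $N$ comes from $\gamma^m$, $\omega^m$ and derivatives of order above $2m$, and these are multiplied by at least $\epsilon^{-2m}$. So \eqref{eq:failure} persists.

We may now assume that the configurations converge to one with scale at least one. As $N$ is bounded, the limit has $|D|_{2m}=0$. By Lemma~\ref{lem:exact}, its slopes vanish and its points $(a_i,b_i)$ fill a product grid $\{x_u\}_u\times\{y_v\}_v$. The grid contains the origin and has scale at least one, so it has at least two points. We call $u$ a column and $v$ a row.

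\paragraph{Step 2: decomposition into cells.}
Cell $(u,v)$ consists of the indices $i$ with $(a_i,b_i)\to(x_u,y_v)$. Its size satisfies $1\le m_{uv}<m$. Let $W_{uv}$ be its total weight, and let $W_{u\cdot}$ and $W_{\cdot v}$ be the column and row totals.

Normalize the weights in the cell and subtract $(x_u,y_v)$ from its points. This gives a configuration with weights at least $w_0$ and scale tending to zero. Denote its functions by $\Phi_{uv},f_{uv},g_{uv},D_{uv}$, and set
\[
f_u=\sum_v\frac{W_{uv}}{W_{u\cdot}}f_{uv},\qquad
g_v=\sum_u\frac{W_{uv}}{W_{\cdot v}}g_{uv}.
\]
Then
\begin{equation}\label{eq:cells}
D=\sum_{u,v}e^{x_us+y_v\lambda}E_{uv},\qquad
E_{uv}=W_{uv}\Phi_{uv}-W_{u\cdot}W_{\cdot v}f_ug_v.
\end{equation}
We can also write
\begin{equation}\label{eq:split}
E_{uv}=W_{uv}\bigl[D_{uv}+(f_{uv}-f_u)g_{uv}+f_u(g_{uv}-g_v)\bigr]
+(W_{uv}-W_{u\cdot}W_{\cdot v})f_ug_v.
\end{equation}
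Let $\eta=\max_{u,v}|E_{uv}|_r$, which is bounded. Evaluate \eqref{eq:split} first at the origin, then on the two axes, where $D_{uv}$ vanishes, and finally solve it for $D_{uv}$. This gives
\begin{equation}\label{eq:pieces}
|W_{uv}-W_{u\cdot}W_{\cdot v}|+|f_{uv}-f_u|_r+|g_{uv}-g_v|_r+|D_{uv}|_r\le C\eta.
\end{equation}

\paragraph{Step 3: $N\le C\eta$.}
Equation \eqref{eq:cells} gives $|D|_r\le C\eta$. By \eqref{eq:pieces} and the induction hypothesis, the quantities $\gamma$ and $\omega$ of each cell are at most $C\eta^{1/m_{uv}}\le C\eta^{1/m}$. This bounds $\gamma$ for the whole configuration.

To bound $\omega$, take a $1$-Lipschitz $\psi$ with $\psi(0)=0$. Split $\Cov_w(a,\psi(b))$ into the average covariance within cells and the covariance of the cell means. The first part is at most $C\eta^{1/m}$. For the second part we make three replacements.
\begin{itemize}
\item By \eqref{eq:pieces}, each cell mean of $a$ is within $C\eta$ of its column mean.
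\item Each cell mean of $\psi(b)$ is within $C\eta^{1/m}$ of its row mean. This is trivial if there is one column. Otherwise the smallest cell of the row has at most $m/2$ atoms. By \eqref{eq:pieces} and Lemma~\ref{lem:scalar}(i), its law of $b$ is within $C\eta^{1/m}$ in $W_1$ of the law of $b$ in every cell of that row.
\item The weights $W_{uv}$ are within $C\eta$ of the product weights $W_{u\cdot}W_{\cdot v}$.
\end{itemize}
A function of the column and a function of the row are uncorrelated under product weights. Hence $\omega\le C\eta^{1/m}$. It follows that $\eta>0$ and, by \eqref{eq:failure}, that $|D|_{2m}/\eta\to0$.

\paragraph{Step 4: degrees of the limits.}
Along a subsequence, the degree-$r$ Taylor polynomial of each term of \eqref{eq:split}, divided by $\eta$, converges. Let $P_{uv}$ be the limit for $E_{uv}/\eta$. By the definition of $\eta$, the $P_{uv}$ are not all zero. We claim that
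\begin{equation}\label{eq:degrees}
\deg P_{uv}\le2m_{uv},\qquad
\deg_sP_{uv}<2\max_{v'}m_{uv'},\qquad
\deg_\lambda P_{uv}<2\max_{u'}m_{u'v}.
\end{equation}
The factors $g_{uv},f_u,g_v$ tend to one coefficientwise. The last term of \eqref{eq:split} therefore contributes a constant, and three terms remain.

Let $\epsilon\to0$ be the scale of cell $(u,v)$; if it is zero, then $D_{uv}=0$. Apply the induction hypothesis to the cell dilated to scale one, and undo the dilation. Every derivative of $D_{uv}$ of order $j\in(2m_{uv},r]$ is then at most $C\epsilon^{j-2m_{uv}}|D_{uv}|_{2m_{uv}}=o(\eta)$. So the limit of $D_{uv}/\eta$ has total degree at most $2m_{uv}$. It is divisible by $s\lambda$, so its degree in each variable is below $2m_{uv}$.

Let $(u,v_*)$ be a smallest cell of column $u$. The function $f_{uv}-f_u$ is a linear combination, with bounded coefficients, of the differences $f_{uv'}-f_{uv_*}$. By \eqref{eq:pieces} and Lemma~\ref{lem:collapse}, the limit of $(f_{uv}-f_u)/\eta$ is a polynomial in $s$ of degree at most $\min\{2m_{uv_*},\,2\max_{v'}m_{uv'}-1\}$. The term $g_{uv}-g_v$ is symmetric. This proves \eqref{eq:degrees}.

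\paragraph{Step 5: contradiction.}
Put $F=\sum_{u,v}e^{x_us+y_v\lambda}P_{uv}$. By \eqref{eq:cells} and Step 3, $|F|_{2m}=0$. This fact and \eqref{eq:degrees} are symmetric in rows and columns, so we may assume that there are at least two columns. Let $h\ge1$ be the number of rows. Choose a cell with $P_{uv}\ne0$ and consider the operator
\[
\mathcal T=\prod_{u'\ne u}(\partial_s-x_{u'})^{2\max_{v'}m_{u'v'}}\ \prod_{v'\ne v}(\partial_\lambda-y_{v'})^{2m_{uv'}+1}.
\]
By \eqref{eq:degrees}, $\mathcal T$ annihilates every term of $F$ except that of cell $(u,v)$. On that term it multiplies the top-degree part of $P_{uv}$ by a nonzero constant. Thus $\mathcal TF$ is an exponential times a nonzero polynomial of degree at most $2m_{uv}$, and $|\mathcal TF|_{2m_{uv}}\ne0$.

Every cell is nonempty, so $\max_{v'}m_{u'v'}\le\sum_{v'}m_{u'v'}-(h-1)$ in each column $u'$. There is at least one column other than $u$. Hence
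\[
\operatorname{order}(\mathcal T)+2m_{uv}\le2m-2(h-1)+(h-1)\le2m.
\]
Now $|F|_{2m}=0$ forces $|\mathcal TF|_{2m_{uv}}=0$, a contradiction.\hfill$\square$

\section{Exponential Polynomials and Lifting}\label{app:exponential}

We need a soft form of Tur\'an's inequality; see \citet{nazarov1993} for sharp versions.

\begin{lemma}\label{lem:turan}
Let $h(x)=\sum_{i=1}^NP_i(x)e^{v_i^Tx}$ on $\R^p$, where the $P_i$ are polynomials, and suppose that $p$, $N$, $\deg P_i$ and $\|v_i\|$ are at most $B$. Let $\mathcal B$ be a ball of radius at least $1/B$ inside the unit ball. Then, for every multi-index $\alpha$ and every $x\in\R^p$,
\[
|\partial^\alpha h(x)|\le Ce^{C\|x\|}\|h\|_{L^2(\mathcal B)},\qquad C=C(B,\alpha).
\]
\end{lemma}

\begin{proof}
On each complex line through the origin, $h$ solves a monic linear differential equation with bounded constant coefficients, of order at most $j=\lceil B(B+1)\rceil$. Therefore $|h(z)|\le Ce^{C\|z\|}|h|_j$ on $\mathbb C^p$, and Cauchy's estimate gives the same for derivatives.

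It remains to show $|h|_j\le C\|h\|_{L^2(\mathcal B)}$. Otherwise there is a sequence with $|h|_j=1$ and $\|h\|_{L^2(\mathcal B)}\to0$, along which $p$ is constant and the balls converge. By Montel's theorem, a subsequence converges to an entire function with $|h|_j=1$ that vanishes on a real ball. This is impossible.
\end{proof}

In the next two proofs all functions of $x$ depend only on $\Pi_Ux$, and we regard them as functions on $U$. The function $\Omega=\Omega_\theta\Omega_{\theta'}$ is at least $ce^{-C\|x\|}$, and each of its derivatives is at most $Ce^{C\|x\|}$.

\begin{proof}[Proof of Lemma~\ref{lem:conditional}]
The function $h=\Omega\cdot(m_l^\theta-m_l^{\theta'})$ has the form in Lemma~\ref{lem:turan}. Let $\|h\|$ be its $L^2$ norm on the unit ball of $U$, and put $\psi(x)=h(x)\Omega(x)e^{-\|x\|^2/2}$. By Lemma~\ref{lem:turan}, each Schwartz seminorm of $\psi$ is at most a constant times $\|h\|$. Hence
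\[
\psi(x)=\int_U\widehat\psi(\xi)e^{\mathrm i\xi^Tx}\,d\xi,\qquad
\int_U|\widehat\psi(\xi)|(1+\|\xi\|)^2\,d\xi\le C\|h\|.
\]
It follows that
\[
c\|h\|^2\le\E\bigl[(m_l^\theta-m_l^{\theta'})(X)\,\psi(\Pi_UX)\bigr]
=\int_U\widehat\psi\,(T_l^\theta-T_l^{\theta'})\,d\xi\le C\|h\|\,\Delta(\theta,\theta').
\]
So $\|h\|\le C\Delta(\theta,\theta')$. Apply Lemma~\ref{lem:turan} once more and divide by $\Omega$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lifting}]
Let $S\subset U\times\R$ be the set of experts of $\theta$ and $\theta'$. It has at most $2k$ points and does not depend on $x$. For a unit vector $(\beta,b)\in U\times\R$ and small $\kappa$, the set
\[
\{x\in U:\ \|x\|\le1/2,\ |\beta^Tx+b|\le2\kappa\}
\]
is empty if $\|\beta\|\le1/2$. Otherwise it lies in a slab of width at most $8\kappa$. Take a union bound over the normalized differences of points of $S$. For a small $\kappa=\kappa(k)$, we find a ball $\mathcal B$ of radius $\kappa$ inside the unit ball of $U$ such that, for $x\in\mathcal B$, the evaluation map $(\beta,b)\mapsto\beta^Tx+b$ shrinks distances in $S$ by at most the factor $\kappa$. For such $x$, every coupling of $\mu_x^\theta$ and $\mu_x^{\theta'}$ lifts to a coupling of the experts. Hence $W_1(\Gamma_x^\theta,\Gamma_x^{\theta'})\le L_0/\kappa$ on $\mathcal B$.

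For a nonempty proper subset $S'\subset S$, put
\[
e_{S'}(x)=\dist(S',S\setminus S')\,\bigl(\Gamma_x^\theta(S')-\Gamma_x^{\theta'}(S')\bigr).
\]
Then $|e_{S'}(x)|\le W_1(\Gamma_x^\theta,\Gamma_x^{\theta'})$, and $\Omega e_{S'}$ has the form in Lemma~\ref{lem:turan}. Therefore $|e_{S'}(x)|\le Ce^{C\|x\|}L_0$ on all of $U$.

Now transport mass along a minimum spanning tree of $S$. Removing an edge splits $S$ into $S'$ and $S\setminus S'$, and the edge has length $\dist(S',S\setminus S')$. The cost on that edge is thus $|e_{S'}(x)|$. Summing over at most $2k-1$ edges bounds $W_1(\Gamma_x^\theta,\Gamma_x^{\theta'})$.

Evaluation at $x$ is $(1+\|x\|)$-Lipschitz on $U\times\R$, which gives the bound for $\mu_x$. Finally, $\E e^{C\|\Pi_UX\|}$ is bounded because $\dim U\le4k$.
\end{proof}

\section{Sampling Error and Nearly Finite Support}\label{app:estimator}

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
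Let $n'=\lfloor n/2\rfloor$, fix $l$, and restrict to $\xi\in V$ with $\|\xi\|\le\varrho$, where $\varrho\ge1$. Symmetrize with independent signs $\varepsilon_j$, and write $e^{\mathrm iy}=1+(\cos y-1)+\mathrm i\sin y$. The constant term contributes $O(n^{-1/2})$, since all moments of $Y$ are bounded uniformly over $\Theta_d$.

Each of $Y_j^l(\cos\xi^TX_j-1)$ and $Y_j^l\sin\xi^TX_j$ is a $1$-Lipschitz function of $Y_j^l\xi^TX_j$ that vanishes at zero. By the contraction inequality \citep[Theorem~4.12]{ledoux1991}, their expected suprema are at most
\[
C\varrho\,\E\Bigl\|\frac1{n'}\sum_j\varepsilon_jY_j^l\,\Pi_VX_j\Bigr\|
\le C\varrho\sqrt{\E[Y^{2l}\|\Pi_VX\|^2]/n'}\le C\varrho\sqrt{\dim V/n}.
\]
The weight in \eqref{eq:discrepancy} is $O(\varrho^{-2})$ on the shell $\varrho/2<\|\xi\|\le\varrho$. Sum over $\varrho=1,2,4,\dots$ and over $l\le J$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
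Put $M=J/2=2^k-1$. We use the Chebyshev--Markov--Stieltjes inequality \citep[Section~2.5]{akhiezer1965}. It states that if two positive measures have the same moments of orders $0,\dots,2M$, then their distribution functions differ at $z$ by at most $\int P^2$, for every real polynomial $P$ of degree at most $M$ with $P(z)=1$. The integral is the same under both measures.

Solving a Vandermonde system on $J+1$ fixed points of $[-1,1]$ gives a signed measure $\nu=\nu_+-\nu_-$ of total mass zero whose first $J$ moments are those of $\law(Z')-\law(Z)$. Its total variation is at most $C\rho^J$. The inequality applies to $\law(Z)+\nu_+$ and $\law(Z')+\nu_-$. So the distribution functions of $Z$ and $Z'$ satisfy
\begin{equation}\label{eq:cms}
|F_Z(z)-F_{Z'}(z)|\le\E P(Z)^2+\int P^2\,d\nu_++C\rho^J\mathbf 1_{\{|z|\le1\}}.
\end{equation}

Suppose $\dist(z,S)\ge\rho$. List $S$ as $s_1,\dots,s_k$, with repetitions if needed, so that the distances $r_j=|z-s_j|$ are nondecreasing. Take
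\[
P(x)=\prod_{j=1}^k\Bigl(\frac{x-s_j}{z-s_j}\Bigr)^{2^{j-1}}.
\]
Given $x$, let $s_j$ be its nearest point in $S$, and put $y=2+|x-s_j|/\rho$. The ratio $|x-s_l|/r_l$ is at most $yr_j/\rho$ for $l<j$, at most $y\rho/r_j$ for $l=j$, and at most $y$ for $l>j$. Since $\sum_{l<j}2^{l-1}=2^{j-1}-1$,
\[
|P(x)|\le y^M\frac{\rho}{r_j}\le\Bigl(2+\frac{\dist(x,S)}\rho\Bigr)^M\frac{\rho}{\dist(z,S)}.
\]
Each of the first two terms in \eqref{eq:cms} is therefore at most $C\rho^2/\dist(z,S)^2$. Where $\dist(z,S)<\rho$, bound the left side of \eqref{eq:cms} by one. Integrating over $z$ gives
\[
W_1(\law(Z),\law(Z'))=\int|F_Z-F_{Z'}|\,dz\le C\rho.\qedhere
\]
\end{proof}

\end{document}
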